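\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[parfill]{parskip}
\usepackage{enumerate}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}

\begin{document}
\sloppy

\title{Reconstructing Matroids from Connectivity Functions in Polynomial Time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em connectivity function} of a matroid on $E$ with rank function $r$ is given by $\lambda(X)=r(X)+r(E-X)-r(E)$. We show how to invert this formula. For every connected matroid, the ranks along any chain of sets can be computed from $\lambda$, up to duality, in polynomial time. If the matroid is binary, or its rank and corank differ, then a connectivity oracle can simulate a full rank oracle. It follows that the connectivity functions of graphic and of regular matroids can be recognised, among those of all matroids, in polynomial time. In contrast, we show that they cannot be so recognised among all connectivity functions. We also characterise the connectivity functions that come from matroids, and prove that a connected non-matroidal one on an odd number of elements always has a short certificate.
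\end{abstract}

\maketitle

\section{Introduction}

A {\em connectivity function} on a finite set $E$ is a symmetric submodular function $\lambda:2^E\to\mathbb R$ with $\lambda(\emptyset)=0$. A matroid $M$ on $E$ with rank function $r$ gives one, namely $\lambda_M(X)=r(X)+r(E-X)-r(E)$, and functions of this form are called {\em matroidal}.

Bowler and Jowett \cite{BJ} showed that a graph can be built from its vertex connectivity function, and such functions recognised, with polynomially many evaluations. For matroids their results are negative: it can take exponentially many evaluations to certify that a connectivity function is matroidal, or that it is not. This leaves open whether a matroid can be built efficiently from its connectivity function, whether particular classes of matroids can be recognised from it, and which connectivity functions are matroidal. We answer these three questions.

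Dualising a component of $M$ does not change $\lambda_M$, so the most that we can hope to recover is a connected matroid up to duality. Write $r^*$ for the rank function of $M^*$. Here is our main result.

\begin{Theorem}\label{main}
Let $M$ be a connected matroid with $n$ elements, given by an oracle for $\lambda_M$.
\begin{enumerate}[$i)$]
\item Given sets $X_1\subseteq\cdots\subseteq X_k$, we can compute the unordered pair of sequences $(r(X_j))_{j\leq k}$ and $(r^*(X_j))_{j\leq k}$ in polynomial time, using $O(n^4)$ evaluations of $\lambda_M$.
\item If $r(M)\neq r(M^*)$, or if $M$ is binary, then there is a fixed $M'\in\{M,M^*\}$ such that we can compute the rank in $M'$ of any given set in polynomial time.
\end{enumerate}
\end{Theorem}

Whether $\lambda_M$ determines $M$ at all is an old question. Cunningham conjectured that it determines every connected matroid up to duality. Seymour \cite{S88} gave a counterexample, and proved the conjecture for pairs of binary matroids. Lemos proved it when $r(M)\neq r(M^*)$ \cite{L94}, and when just one of the two matroids is binary \cite{L02}. The ambiguity that remains is studied in \cite{LM,L03}. These uniqueness theorems are the closest earlier work. Theorem~\ref{main} gives short proofs of the three just stated, but what is new is that polynomially many of the $2^n$ values of $\lambda_M$ suffice, and that they can be found efficiently. In this respect it resembles the theorem of Coullard and Hellerstein \cite{CH} that a port oracle can simulate an independence oracle.

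Seymour \cite{S81} and Truemper \cite{T} showed that graphic and regular matroids, respectively, can be recognised in polynomial time from a rank oracle. For connectivity oracles the answer depends on what is known about the input.

\begin{Theorem}\label{recognition}
Given an oracle for a matroidal connectivity function, we can decide in polynomial time whether it is the connectivity function of a graphic matroid, and whether it is that of a regular matroid. For arbitrary connectivity functions, both problems require exponentially many evaluations.
\end{Theorem}

Our third result describes the boundary between matroidal and non-matroidal functions. Call $\lambda$ {\em unitary} if it is integer-valued and at most $1$ on singletons, and {\em connected} if it is positive on all non-empty proper subsets. Every matroidal connectivity function is unitary.

\begin{Theorem}\label{boundary}
Let $\lambda$ be a connectivity function on $n$ elements.
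\begin{enumerate}[$i)$]
\item If $\lambda$ is unitary, then the matroids with connectivity function $\lambda$ are in bijection with the solutions of an explicit system of $O(n^22^n)$ equations of the form $\sigma=\pm\sigma'$, whose variables take the values $\pm1$.
\item If $\lambda$ is connected and not matroidal, and $n$ is odd, then there are $O(n^4)$ sets such that no matroidal connectivity function agrees with $\lambda$ on all of them.
\item If $\lambda$ is not the connectivity function of a binary matroid, then there are polynomially many sets such that no connectivity function of a binary matroid agrees with $\lambda$ on all of them.
\end{enumerate}
\end{Theorem}

Bowler and Jowett found a parity obstruction for the functions that resemble the connectivity functions of spikes. Part $i)$ says that parity is the only obstruction for any unitary function. Part $ii)$ says that, for connected functions, their lower bound on certifying non-matroidality has no analogue on an odd ground set.

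Section 2 fixes notation, and Section 3 gives the characterisation. In Section 4 we compute ranks along a chain, using the partial order that Bixby, Cunningham and Topkis \cite{BCT} attach to an extreme point of a polymatroid. In Section 5 we make the choices between $M$ and $M^*$ on different chains consistent. Section 6 contains the applications. In Section 7 we prove the lower bound in Theorem~\ref{recognition}, and show that part $ii)$ of Theorem~\ref{main} cannot be extended to all connected matroids.

\section{Preliminaries}

We follow Oxley \cite{O}, and write $X+e$ for $X\cup\{e\}$. For a connectivity function $\lambda$ let
\[\rho(X)=\lambda(X)+|X|.\]
Then $\lambda=\lambda_M$ if and only if $\rho=r+r^*$. Our task is to split this sum.

\begin{definition}
A {\em step} is a pair $(X,e)$ with $X\subseteq E$ and $e\in E-X$. Its {\em weight} is $w(X,e)=\rho(X+e)-\rho(X)$. The step is {\em level} if its weight is $1$, that is, if $\lambda(X+e)=\lambda(X)$.
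\end{definition}

Submodularity and symmetry give $|\lambda(X+e)-\lambda(X)|\leq\lambda(\{e\})$. So if $\lambda$ is unitary, every weight is $0$, $1$ or $2$. If $\lambda=\lambda_M$, then a step of weight $0$ raises neither of $r$ and $r^*$, and a step of weight $2$ raises both. A level step raises exactly one. Its {\em sign} is $+1$ if it raises $r$, and $-1$ if it raises $r^*$.

Let $B$ be a basis of a matroid. Its {\em fundamental digraph} has vertex set $E$, and an arc $e\to f$ whenever $e\in B$, $f\notin B$ and $B-e+f$ is a basis. Paths, adjacency and components in a digraph always refer to the underlying graph. We use the following standard facts.
\begin{itemize}
\item The components of a fundamental digraph are the components of the matroid.
\item If $B$ is replaced by a basis $B-e+f$, then the adjacency of two other elements can change only if one of them is adjacent to $e$ and the other to $f$.
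\item A binary matroid is determined by a basis $B$ and the $B\times(E-B)$ incidence matrix $A$ of these arcs, its {\em fundamental matrix}. For $R\subseteq B$ and $C\subseteq E-B$, the rank of $(B-R)\cup C$ is $|B-R|$ plus the rank of $A[R,C]$ over $\mathrm{GF}(2)$.
\end{itemize}

\section{Characterising Matroidal Connectivity Functions}

In this section $\lambda$ is a unitary connectivity function. A set $X$ and distinct elements $e,f\notin X$ determine a {\em square}. It has two {\em lower} steps $(X,e)$ and $(X,f)$, and two {\em upper} steps $(X+f,e)$ and $(X+e,f)$. Its {\em slack} is
\[w(X,e)-w(X+f,e)=w(X,f)-w(X+e,f)\in\{0,1,2\}.\]
A square of slack $2$ has no level step. A square of slack $1$ has exactly two, one adding $e$ and one adding $f$.

\begin{definition}\label{signing}
A {\em signing} of $\lambda$ is a function $\sigma$ from the level steps to $\{1,-1\}$ such that the following hold.
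\begin{enumerate}[(S1)]
\item In a square of slack $0$, level steps adding the same element have the same value.
\item In a square of slack $1$, the two level steps have the same value if both are lower or both are upper, and opposite values otherwise.
\item $\sigma(X,e)=\sigma(E-X-e,e)$ for every level step $(X,e)$.
\end{enumerate}
\end{definition}

The last condition makes sense because $w(E-X-e,e)=2-w(X,e)$.

\begin{Theorem}\label{char}
Taking the signs of the level steps is a bijection from the matroids with connectivity function $\lambda$ to the signings of $\lambda$.
\end{Theorem}

\begin{proof}
Let $\sigma$ be any function from the level steps to $\{1,-1\}$. Extend it by zero to the other steps, and put $a=(w+\sigma)/2$. Then $a$ takes values in $\{0,1\}$. If $\sigma$ comes from a matroid, then $a(X,e)=r(X+e)-r(X)$. So the map is injective.

In general, $a$ gives the increments of a matroid rank function if and only if, in every square,
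\begin{equation}\label{drop}
a(X,e)-a(X+f,e)=a(X,f)-a(X+e,f)\geq0.
\end{equation}
Indeed, the equality says that the sum of $a$ along an ordering of a set does not depend on the ordering, and the inequality says that this sum is submodular.

In a square of slack $2$, both sides of \eqref{drop} equal $1$. In a square of slack $1$, the left side is $0$ or $1$. It is $1$ precisely when the level step adding $e$ is lower with value $+1$, or upper with value $-1$. The same applies to $f$ on the right side. So on these squares \eqref{drop} is equivalent to (S2). In a square of slack $0$, condition (S1) says that both sides vanish. This holds when $\sigma$ comes from a matroid, since then $r+r^*$ is modular on the square, and hence so is $r$.

Finally, suppose that $a$ gives the increments of a rank function $r$. The increment of $r^*$ at $(X,e)$ is
\[1-a(E-X-e,e)=\tfrac12\bigl(w(X,e)-\sigma(E-X-e,e)\bigr).\]
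Thus $r+r^*=\rho$ if and only if (S3) holds, and in that case $\sigma$ gives the signs of the level steps.
\end{proof}

This proves part $i)$ of Theorem~\ref{boundary}. In particular, $\lambda$ is matroidal if and only if no cyclic sequence of the equations (S1)--(S3) contains an odd number of changes of sign. If it is matroidal, then the number of matroids with connectivity function $\lambda$ is a power of $2$.

\section{Building a Rank Function along a Chain}\label{chain}

The system in Definition~\ref{signing} has exponential size. We now show that, for a connected matroid, all the level steps of a maximal chain can be compared by looking at a small part of it.

Let $M_1=M$ and $M_2=M^*$. Fix an ordering $e_1,\ldots,e_n$ of $E$. We give $e_j$ the weight $w(e_j)$ of the step $(\{e_1,\ldots,e_{j-1}\},e_j)$. If this step is level, we call $e_j$ level and give it the sign of the step. Let $L$ be the set of level elements.

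Let $B_i$ be the basis of $M_i$ chosen greedily along the ordering. The weight of an element is the number of these two bases that contain it, and the sign of a level element says which basis contains it. Let $G_i$ be the fundamental digraph of $B_i$ in $M_i$, and let $G=G_1\cup G_2$. Every arc of $G$ points forwards in the ordering, so the transitive closure of $G$ is a partial order $\prec$. Elements of weight $2$ are minimal and elements of weight $0$ are maximal. Let $H$ be the Hasse diagram of $\prec$. It is a subgraph of $G$, and its components are those of $M$.

The algorithm does not know $B_1,B_2,G_1$ or $G_2$, but it can find $H$. The next lemma is a special case of the methods of \cite{BCT}.

\begin{Lemma}\label{poset}
We can compute $\prec$ with $O(n^2)$ evaluations of $\lambda$. Given an edge $e\prec f$ of $H$, we can find a new ordering in which $B_i$ is replaced by $B_i-e+f$ if $e\to f$ is an arc of $G_i$, and is unchanged otherwise.
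\end{Lemma}

\begin{proof}
We have $\rho(Y)=\sum_{y\in Y}w(y)$ if and only if $B_i\cap Y$ spans $Y$ in $M_i$ for both $i$. This holds if and only if $Y$ is a down-set of $\prec$. So one evaluation tests whether a set is a down-set. To find the elements below $f$, start with the initial segment ending at $f$. Go backwards through its other elements, discarding each one whose removal leaves a down-set.

Every linear extension of $\prec$ has the same two greedy bases. Choose one in which $e$ immediately precedes $f$, and interchange these two elements. This changes $B_i$ exactly when $f\notin B_i$ and $e$ lies in its fundamental circuit.
\end{proof}

We call this operation {\em swapping} the edge. The {\em multiplicity} of the edge is the number of the digraphs $G_1,G_2$ that contain it. We can compute it, since it is the amount by which the swap lowers $w(e)$.

For the next two lemmas let $K$ be a non-empty proper subset of $L$. Let
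\[e,g_1,\ldots,g_k,f\]
be a shortest path in $H$ from $K$ to $L-K$. None of $g_1,\ldots,g_k$ is level.

\begin{Lemma}\label{shortest}
This is also a shortest path from $K$ to $L-K$ in $G$.
\end{Lemma}

\begin{proof}
We may assume that $k\geq1$, so that no edge of $H$ joins $K$ to $L-K$. Among the shortest paths from $K$ to $L-K$ in $G$, take one with fewest edges outside $H$. Suppose that $uv$ is such an edge, with $u$ nearer to $K$.

There is a saturated chain of $\prec$ between $u$ and $v$. Its inner elements are neither minimal nor maximal, so they are level. Hence they all lie in $K$ or all lie in $L-K$. In the first case, replace the part of the path up to and including $u$ by the inner element next to $v$. In the second case, replace the part from $v$ onwards by the inner element next to $u$. The new path is no longer and has fewer edges outside $H$, a contradiction.
\end{proof}

\begin{Lemma}\label{compare}
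If $k\leq1$, then we can decide whether $e$ and $f$ have the same sign with at most two further evaluations.
\end{Lemma}

\begin{proof}
If $k=0$, then $e$ and $f$ are adjacent in some $G_i$. So exactly one of them lies in $B_i$, and their signs are opposite.

Suppose that $k=1$ and write $g=g_1$. Then $e$ and $f$ are incomparable, as a saturated chain between them would lie in $L$.

If $w(g)=0$, then $g$ covers $e$ and $f$. The set $Y=\{y:y\prec g\}-\{e,f\}$ is a down-set. It spans $g$ in $M_i$ if and only if neither $e\to g$ nor $f\to g$ is an arc of $G_i$. The arc $e\to g$ belongs to $G_i$ for the unique $i$ with $e\in B_i$, and likewise for $f$. Thus $(Y,g)$ has weight $1$ if the signs agree, and weight $2$ otherwise.

If $w(g)=2$, then $e$ and $f$ cover $g$. Let $Y=\{y:y\prec e\text{ or }y\prec f\}-\{g\}$, which is again a down-set. Now $Y+e+f$ spans $g$ in $M_i$ if and only if $g\to e$ or $g\to f$ is an arc of $G_i$. The arc $g\to e$ belongs to $G_i$ for the unique $i$ with $e\notin B_i$, and likewise for $f$. Thus $(Y+e+f,g)$ has weight $1$ if the signs agree, and weight $0$ otherwise.
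\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}, part $i)$]
Start with an ordering that has each $X_j$ as an initial segment. It suffices to find the signs of its level elements up to a simultaneous reversal. We may assume that there is at least one level element.

We shall change the ordering repeatedly. For each original level element we keep a {\em representative}, which is a current level element with the same sign. We also keep a non-empty set $K\subseteq L$ whose signs relative to one another are known. Initially each level element represents itself and $|K|=1$. We stop when $K=L$.

If $K\neq L$, compute $H$ and take a shortest path $e,g_1,\ldots,g_k,f$ as above. Such a path exists because $M$ is connected. There are three cases.

{\em Case 1: $k\leq1$.} Apply Lemma~\ref{compare} and add $f$ to $K$.

{\em Case 2: $k\geq2$ and $g_1g_2$ has multiplicity $1$.} The weights of $g_1$ and $g_2$ are $0$ and $2$ in some order. Swap $g_1g_2$. Both become level, and the weights and signs of the other elements are unchanged.

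{\em Case 3: $k\geq2$ and $g_1g_2$ has multiplicity $2$.} Since $e$ is level, the edge $eg_1$ lies in exactly one digraph $G_i$. Swap this edge. If $w(g_1)=0$, then $e$ leaves $B_i$ and $g_1$ enters it. If $w(g_1)=2$, then $e$ enters $B_i$ and $g_1$ leaves it. Either way $e$ ceases to be level, and $g_1$ becomes level with the sign that $e$ had. Replace $e$ by $g_1$, both in $K$ and as a representative.

After the swap in Case 3, the sequence $g_1,\ldots,g_k,f$ is still a path of $G$. The edge $g_1g_2$ survives in $G_{3-i}$, which has not changed. By Lemma~\ref{shortest}, none of $g_2,\ldots,g_k,f$ was adjacent to $e$ in $G$, so the adjacencies among these elements have not changed either. By Lemma~\ref{shortest} again, $k$ is smaller in the next round.

Neither $|K|$ nor $|L|$ ever decreases. Case 1 increases $|K|$ and Case 2 increases $|L|$, so these cases occur $O(n)$ times. Case 3 occurs at most $n$ times in succession. Hence there are $O(n^2)$ rounds, each taking polynomial time and $O(n^2)$ evaluations.
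\end{proof}

If $r(M)\neq r(M^*)$, let $M'$ be the one of $M,M^*$ with smaller rank. Applying part $i)$ to the chain $X\subseteq E$ gives $r_{M'}(X)$. This proves part $ii)$ of Theorem~\ref{main} in that case.

\section{Comparing Different Chains}

Throughout this section all matroids have equal rank and corank. The set $E$ then no longer tells $M$ from $M^*$, and we must use other sets to do so.

\begin{definition}
Let $d=r-r^*$. A set $X$ is {\em distinguishing} if $d(X)\neq0$, and its {\em sign} is then the sign of $d(X)$. Two sets are {\em neighbours} if each is obtained from the other by exchanging one element. Two distinguishing sets are {\em linked} if they are nested, complementary or neighbours.
\end{definition}

Related graphs on the sets where two rank functions differ are used in \cite{L03}. When $M$ is connected, Section~\ref{chain} lets us test whether a set is distinguishing, and find its rank if it is not.

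\begin{Lemma}\label{link}
If $M$ is connected, then we can decide from $\lambda_M$, in polynomial time, whether two linked sets have the same sign.
\end{Lemma}

\begin{proof}
For nested sets this is part $i)$ of Theorem~\ref{main}. Complementary sets have opposite signs, since $d(X)+d(E-X)=d(E)=0$.

Consider neighbours $X+e$ and $X+f$. If $X$ or $X+e+f$ is distinguishing, we compare both sets with it. Otherwise all four steps of the square are level. The signs of $(X,e)$ and $(X+f,e)$ are $d(X+e)$ and $-d(X+f)$. So by (S1) the two sets have opposite signs.
\end{proof}

For binary matroids we shall join any two distinguishing sets by a short sequence of links. For a basis $B$, let $D(B)$ consist of the distinguishing sets among $B$ and its neighbours. The main work is to join the members of $D(B)$ to one another.

\begin{Lemma}\label{local}
Given a binary matroid $N$ by a matrix, a basis $B$ of $N$, and two members of $D(B)$, we can find a sequence of links between them in polynomial time.
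\end{Lemma}

\begin{proof}
This is immediate if $B$ is distinguishing. So suppose that $B$ is a common basis of $N$ and $N^*$. Then $E-B$ is also a common basis.

Construct common bases $B=B_0,B_1,\ldots,B_t$, continuing for as long as possible, where each is obtained from its predecessor by removing an element of $B$ and adding an element of $E-B$. Let $\mathcal F$ be the family of distinguishing sets whose symmetric difference with some $B_j$ has size at most $4$. It can be listed in polynomial time. We show that $D(B)$ lies in one component of the graph of links on $\mathcal F$.

Suppose not. Colour one component meeting $D(B)$ red, and all other components blue. A {\em discrepancy} at $B_j$ is a position $(e,f)$ where the fundamental matrices of $N$ and $N^*$ for $B_j$ differ. Equivalently, $B_j-e+f$ is distinguishing, and we give the discrepancy the colour and sign of this set. Discrepancies in the same row or column have the same colour.

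{\em Claim 1. If $(e,f)$ and $(e',f')$ are discrepancies at $B_j$ with different colours, then both matrices have $1$ in the positions $(e,f')$ and $(e',f)$, and the two discrepancies have opposite signs.}

We have $e\neq e'$ and $f\neq f'$. Neither $(e,f')$ nor $(e',f)$ is a discrepancy, since it would have both colours. If both matrices have $0$ at $(e,f')$, then all four sets in
\[B_j-e+f\ \subset\ B_j-e+f+f'\ \supset\ B_j-e-e'+f'\ \subset\ B_j-e'+f'\]
are distinguishing, which contradicts the colouring. The position $(e',f)$ is symmetric.

If the signs agree, then the submatrix on $\{e,e'\}\times\{f,f'\}$ consists of ones in one matrix and is a permutation matrix in the other. Thus $B_j-e-e'+f+f'$ is distinguishing and has neighbours of both colours. This proves the claim.

It follows that, whenever both colours occur at $B_j$, all red discrepancies there have one sign and all blue discrepancies have the other.

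{\em Claim 2. Both colours occur at every $B_j$, and the sign of the red discrepancies does not depend on $j$.}

Suppose that both colours occur at $B_j$, and let $B_{j+1}=B_j-x+y$. Both matrices have $1$ at $(x,y)$. If there is a red discrepancy in row $x$ or column $y$, then its set is also a neighbour of $B_{j+1}$. It gives a red discrepancy there with the same sign.

Otherwise choose a red discrepancy $(e,f)$. Neither $(e,y)$ nor $(x,f)$ is a discrepancy. Passing to $B_{j+1}$ adds the product of these two entries to the entry $(e,f)$ of each matrix. So $(e,f)$ remains a discrepancy, and it remains red because its new set is a neighbour of its old one. Its sign changes only if the entry $(e,y)$ is $1$.

The same argument applies to blue, so both colours occur at $B_{j+1}$. If the red sign has changed, then by Claim 1 the blue sign has changed too. In that case there are a red discrepancy $(e,f)$ and a blue discrepancy $(e',f')$ at $B_j$ such that both matrices have $1$ at $(e,y)$ and $(e',y)$. Claim 1 now shows that the two middle sets in
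\[B_j-e+f,\quad B_j-e-e'+y+f,\quad B_j-e-e'+y+f',\quad B_j-e'+f'\]
are distinguishing. Consecutive sets here are neighbours, contradicting the colouring. This proves the claim.

Suppose that $B_t\neq E-B$. In the two matrices for $B_t$, consider the submatrices with rows $B_t\cap B$ and columns $E-(B_t\cup B)$. Both are non-singular, because $E-B$ is a common basis. They have no $1$ in a common position, because the sequence cannot be extended. So each of their rows contains discrepancies of both signs. These have the same colour, which is impossible.

Hence $B_t=E-B$. The complement of a red member of $D(B_0)$ is now a red member of $D(B_t)$ with the opposite sign. This contradicts Claim 2.
\end{proof}

\begin{Lemma}\label{global}
Given a binary matroid $N$ by a matrix, we can find a sequence of links between any two distinguishing sets in polynomial time.
\end{Lemma}

\begin{proof}
Let $X$ be distinguishing. Passing to its complement if necessary, assume that $d(X)>0$. Choose a basis $I$ of $N|X$ and extend it to a basis $B$ of $N$. Both $I$ and $B$ are dependent in $N^*$, so $X,I,B$ is a sequence of links ending in $D(B)$.

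Any two bases are joined by at most $n$ exchanges. By Lemma~\ref{local} it therefore suffices to join some member of $D(B)$ to some member of $D(B')$, where $B$ and $B'=B-x+y$ are bases. We may assume that these two families are disjoint. Then $B$ and $B'$ are common bases of $N$ and $N^*$, and there is no discrepancy at $B$ in row $x$ or column $y$.

As $N\neq N^*$ and both are binary, there is some discrepancy $(e,f)$ at $B$. As in Claim 2, it is also a discrepancy at $B'$. The sets $B-e+f$ and $B'-e+f$ are neighbours.
\end{proof}

The next theorem completes the proof of Theorem~\ref{main}. It does not assume that $M$ is binary, which will matter for recognition.

\begin{Theorem}\label{simulate}
Let $M$ be a connected matroid with $r(M)=r(M^*)$, given by an oracle for $\lambda_M$. In polynomial time we can construct a binary matroid $N$, and fix $M'\in\{M,M^*\}$, so that the following hold.
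\begin{enumerate}[$i)$]
\item If $M$ is binary, then $N=M'$.
\item Given a set $X$, we can in polynomial time either compute $r_{M'}(X)$ or correctly report that $M$ is not binary.
\end{enumerate}
\end{Theorem}

\begin{proof}
The ranks along a maximal chain give a basis $B$ of one of $M,M^*$. Test $B$ and all its neighbours to see which are distinguishing.

Suppose that none is. Then $B$ is a common basis, the two fundamental digraphs are equal, and we know them. Let $N$ be the binary matroid with this basis and digraph, and let $M'=M$. If $M$ is binary, then $M=N=M^*$. So we return the rank of $X$ if $X$ is not distinguishing, and otherwise report that $M$ is not binary.

In the remaining case, one of the tested sets is a basis of exactly one of $M,M^*$. Rename this set $B$, and let $M'$ be the matroid of which it is a basis. Every distinguishing neighbour of $B$ is linked to $B$. So Lemma~\ref{link} gives the rank in $M'$ of every neighbour, and hence the fundamental digraph of $B$ in $M'$. Let $N$ be the binary matroid with this basis and digraph. Then $i)$ holds.

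For $ii)$ we may assume that $X$ is distinguishing in $M$. If $B$ or $X$ is not distinguishing in $N$, then $M$ is not binary. Otherwise, use Lemma~\ref{global} to find a sequence of links from $B$ to $X$ in $N$. If one of its terms is not distinguishing in $M$, then again $M$ is not binary. If all are, it is also a sequence of links in $M$. Applying Lemma~\ref{link} along it tells us which of $r(X),r^*(X)$ is $r_{M'}(X)$.
\end{proof}

\section{Recognition and Certificates}

By Lemma~\ref{poset}, we can find the components of a matroid from its connectivity function. The restriction of the function to the subsets of a component is the connectivity function of that component.

\begin{proof}[Proof of the first assertion of Theorem~\ref{recognition}]
We may work one component at a time, so let $\lambda=\lambda_M$ with $M$ connected. Part $i)$ of Theorem~\ref{main} tells us whether $r(M)=r(M^*)$. Simulate a rank oracle for some $M'\in\{M,M^*\}$, using Section~\ref{chain} if the ranks differ and Theorem~\ref{simulate} if they agree. This also gives a rank oracle for $(M')^*$. Run Seymour's algorithm \cite{S81} on both oracles. Accept if either run accepts, and reject if the simulation reports that $M$ is not binary.

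Every rank returned is correct. So if we accept, then $M'$ or its dual is a graphic matroid with connectivity function $\lambda$. Conversely, suppose that some graphic matroid has connectivity function $\lambda$. The procedure sees only $\lambda$, so we may take $M$ to be that matroid. Then no report is made, and we accept.

For regular matroids, use Truemper's algorithm \cite{T} instead.
\end{proof}

To obtain certificates we run our algorithms on functions that need not be matroidal. We abandon a run if it receives a value outside $\{0,\ldots,n\}$, cannot carry out an instruction, or exceeds its bound on time or evaluations. Any function that agrees with $\lambda$ on the queried sets produces the same run.

\begin{proof}[Proof of Theorem~\ref{boundary}, parts $ii)$ and $iii)$]
For $ii)$, first run the procedure for finding components. If it is abandoned, its queries form a certificate. If it returns a proper component $X$, then its queries together with $X$ form a certificate, since $\lambda(X)>0$. Otherwise every matroid consistent with these queries is connected, and we include them in the certificate. As $n$ is odd, every such matroid has rank different from its corank.

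For each $X\subseteq E$, consider the run at the end of Section~\ref{chain} that computes $r_{M'}(X)$. If one of these runs is abandoned, we add its queries and are done. Otherwise let $\hat r(X)$ be the output. Since $\lambda$ is not matroidal, either $\hat r$ violates a rank axiom, or
\[\lambda(X)\neq\hat r(X)+\hat r(E-X)-\hat r(E)\]
for some $X$. Such a failure involves at most four values of $\hat r$ and one value of $\lambda$. Add the sets needed to obtain these values. We now have $O(n^4)$ sets. If a matroid $M$ were consistent with all of them, then the values of $\hat r$ involved would be ranks in $M'$, and the failure could not occur.

For $iii)$, find the components and construct a binary matroid on each. Use Theorem~\ref{simulate} when rank and corank agree, and a fundamental digraph read from the simulated rank oracle when they differ. We may assume that no run is abandoned. Let $N$ be the direct sum of the results. Every binary matroid consistent with the queries has connectivity function $\lambda_N$. So it suffices to add one set on which $\lambda$ and $\lambda_N$ differ.
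\end{proof}

\section{Lower Bounds}

We first finish the proof of Theorem~\ref{recognition}. The obstruction is already present in series-parallel graphs.

\begin{Theorem}
Let $m\geq3$, and let $M$ be the cycle matroid of the graph obtained by doubling every edge of a cycle of length $m$. For any family of fewer than $2^{m-1}$ sets, there is a non-matroidal connectivity function that agrees with $\lambda_M$ on the family.
\end{Theorem}

\begin{proof}
Each of the $2^m$ transversals of the parallel pairs is a spanning circuit, and has connectivity $m-1$. Choose a transversal $T$ such that neither $T$ nor $E-T$ is in the family. Obtain $\lambda$ from $\lambda_M$ by raising its value on these two sets to $m$.

The function $\lambda$ is symmetric, and it suffices to check submodularity on squares. No square has both $T$ and $E-T$ among its four sets. By symmetry we need only consider squares whose largest set is $T$ or $E-T$. These sets are circuits, so such squares have positive slack for $\lambda_M$. Hence $\lambda$ is a connectivity function.

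Suppose that $\lambda=\lambda_N$. Since $\lambda(T)=m=|E|/2$, both $T$ and $E-T$ are bases of $N$. Let $\{e,f\}$ be a parallel pair of $M$. Then $\lambda(\{e\})=\lambda(\{f\})=\lambda(\{e,f\})=1$. So, after dualising $N$ if necessary, $e$ and $f$ are parallel in $N$. Interchanging them in $T$ and $E-T$ gives two other complementary bases. These are transversals of connectivity $m$, a contradiction.
\end{proof}

Next we show that part $ii)$ of Theorem~\ref{main} fails without its hypothesis, even when $\lambda_M$ determines $M$ up to duality.

Take $m\geq4$ disjoint pairs $\{x_i,y_i\}$, with $m$ even. Regard their transversals as the vertices of a hypercube, and let $W$ be a set of vertices closed under complementation. Let $\lambda_W$ be $m-1$ on $W$ and $m$ on the other transversals. On all remaining sets let it agree with the connectivity function of any rank-$m$ tipless spike with these pairs as legs. Bowler and Jowett \cite[Section 5]{BJ} show that the matroids with connectivity function $\lambda_W$ are spikes with these legs. They correspond to the independent sets $I\subseteq W$ of the hypercube that contain exactly one member of each complementary pair in $W$. The members of $I$ are the dependent transversals.

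\begin{Theorem}
For every positive multiple $m$ of $4$, there are a family of connected matroids on a common $2m$-element set, and two sets $P$ and $Q$, with the following properties. Each matroid in the family is determined up to duality by its connectivity function, and this function determines whether $r(P)=r(Q)$. However, deciding whether $r(P)=r(Q)$ takes at least $2^m/(2m)$ evaluations in the worst case.
\end{Theorem}

\begin{proof}
Write $m=4t$. For a transversal $T$, let $a(T)$ and $b(T)$ count the elements $x_i\in T$ with $i\leq2t$ and with $i>2t$, respectively. Let $W_0$ consist of the transversals with $a\neq t$ and $b\neq t$. It induces four components, according to the signs of $a-t$ and $b-t$.

Call $T$ an {\em $a$-gate} if $a(T)=t\neq b(T)$, and a {\em $b$-gate} if $b(T)=t\neq a(T)$. For a gate $T$ put $W=W_0\cup\{T,E-T\}$. Then $W$ induces two components, which are interchanged by complementation.

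A set $I$ as above contains exactly one end of each edge within $W$, since if it missed both ends it would contain both their complements. So $I$ consists of one parity class of the first component and the opposite parity class of the second. There are exactly two such sets, and they give dual matroids. Our family consists of these matroids, over all gates.

Let $P$ and $Q$ be the transversals with $(a,b)=(0,0)$ and $(a,b)=(2t,0)$. The sets $P$, $Q$ and $E-Q$ all have the same parity. For an $a$-gate, $P$ and $Q$ lie in one component, so $r(P)=r(Q)$. For a $b$-gate, $P$ and $E-Q$ lie in one component, so $r(P)=r(E-Q)\neq r(Q)$.

The number of complementary pairs of gates of each kind is
\[\frac12\binom{2t}{t}\left(4^t-\binom{2t}{t}\right)\geq\frac{2^m}{2m}.\]
Answer every query according to $\lambda_{W_0}$. After fewer than $2^m/(2m)$ queries, a gate of each kind is still possible.
\end{proof}

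Finally, ``binary'' cannot be replaced by ``ternary'' in Theorem~\ref{main}, since even uniqueness fails. In ternary affine $3$-space, let $M$ consist of the four points $(i,j,0)$ with $i,j\in\{0,1\}$, and the four points $(\pm1,0,1)$ and $(0,\pm1,1)$. Its non-spanning circuits are these two quadrangles, together with the unions of a pair from each that span parallel lines. Such a union $X$ of two pairs has exactly one of $X,E-X$ dependent if both slopes lie in $\{0,\infty\}$ or both lie in $\{1,-1\}$. Otherwise neither is dependent.

Let $N$ be obtained by interchanging the labels of $(1,0,0)$ and $(0,1,0)$. This interchanges the slopes $0$ and $\infty$ in the first quadrangle and fixes the slopes $\pm1$, so $\lambda_N=\lambda_M$. The circuits of $M$ with slope $0$ are independent in $N$. Those with slope $1$ are circuits of $N$ but are independent in $M^*$. Hence $N$ is neither $M$ nor $M^*$.

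\end{document}
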